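\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rV}{\mathrm{V}}
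\newcommand{\rW}{\mathrm{W}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reu}{\R_{+}\times\R^{n}}

\title[Parabolic SPDE and weighted energy estimates]
{Parabolic SPDE with rough coefficients: well-posedness in tent spaces
from weighted energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{parabolic stochastic PDE, Lions operator, tent spaces, weighted
inequalities}
\subjclass[2020]{Primary: 60H15. Secondary: 42B37, 42B25, 35K15.}

\begin{document}

\begin{abstract}
Auscher and Portal proved that linear parabolic SPDE in divergence form, with
real, bounded and measurable random coefficients, are well-posed and have
maximal regularity in the tent spaces $\rT^p$, $1<p<\infty$. We give a short
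proof of their theorem in full. A single weighted energy inequality controls
the initial value, the source term and the noise. For $p<2$, the weight is a
negative power of a positive solution of the equation, and the inequality
comes from completing a square. Aronson's Gaussian upper bound is the only
input from the regularity theory of equations with rough coefficients.
Uniqueness follows from Gronwall's lemma. An appendix recovers the bounds for
the Lions operator in the whole range $1-\eps<p\le\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the stochastic Cauchy problem
\begin{equation}\label{eq:SPDE}
\left\{
\begin{aligned}
\mathrm{d}U-\div(a\nabla U)\dd t&=\div F\dd t+g\dd W_{\rH}
   &&\text{in }\reu,\\
U(0)&=\psi &&\text{in }\R^n.
\end{aligned}
\right.
\end{equation}
Here $\R_+=(0,\infty)$, $\rH$ is a separable complex Hilbert space, and
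$W_\rH$ is an $\rH$-cylindrical Brownian motion on a probability space
$\Omega$, with filtration $(\mathcal F_t)$. The real $n\times n$ matrix $a$
is a measurable function of $(\omega,t,x)$ and satisfies, almost everywhere,
\begin{equation}\label{eq:ell}
a\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |a\xi|\le\Lambda|\xi|
\qquad\forall\xi\in\R^n,
\end{equation}
where $0<\lambda\le\Lambda<\infty$. It need not be symmetric, and among
$a,\psi,F,g$ only $g$ has to be adapted.

Auscher and Portal \cite[Theorem 5.12]{AP} showed that Problem
\eqref{eq:SPDE} is well-posed, with maximal regularity, when $\psi$ lies in
$\rL^p$ and $F,g$ lie in the tent space $\rT^p$, for any $1<p<\infty$. Our
purpose is to derive this result, restated as Theorem \ref{thm:spde} below,
from the energy method.

\subsection{Square functions and weights}
The conical and vertical square functions of a function $f$ on $\reu$ are
\[
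\cA f(x)=\Big(\int_0^\infty\!\!\fint_{B(x,\sqrt t)}|f(t,y)|^2\dd y\dd t
\Big)^{1/2},\qquad
\cV f(x)=\Big(\int_0^\infty|f(t,x)|^2\dd t\Big)^{1/2}.
\]
They define the tent space $\rT^p$ of \cite{CMS} and the space $\rV^p$
through $\|f\|_{\rT^p}=\|\cA f\|_p$ and $\|f\|_{\rV^p}=\|\cV f\|_p$. For
$k\ge0$ on $\R^n$, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\int(\cA f)^2\,k=\int_0^\infty\!\!\int|f(t,y)|^2\,k_t(y)\dd y\dd t,
\qquad k_t(y):=\fint_{B(y,\sqrt t)}k .
\end{equation}
We also set $k_0=k$. When $f=\nabla u$, the right-hand side is a weighted
energy. Tent space estimates therefore follow from sufficiently many weighted
energy estimates.

Passing from weighted $\rL^2$ bounds to $\rL^p$ bounds is an old idea of
Fefferman and Stein \cite{FS} and Rubio de Francia \cite{RdF}. See
\cite{CWW} for square functions and \cite{AHM,APr} for tent spaces. What has
to be found is a supply of weights that an equation with measurable
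coefficients can tolerate.

\subsection{Maximal regularity estimates}
As in \cite{PV,AP}, we split Problem \eqref{eq:SPDE} into a stochastic heat
equation and a deterministic equation solved for each $\omega$. Two operators
must then be bounded on $\rT^p$. One is the Lions operator
$F\mapsto\nabla u$, where $\partial_tu=\div(A\nabla u+F)$, $u(0)=0$ and
$A=a(\omega)$. The other is the quadratic operator
$g\mapsto(\int_0^t|\nabla e^{(t-s)\Delta}g(s)|^2\dd s)^{1/2}$.

In \cite{AP}, both are treated for $p>2$ by interpolation with $\rT^\infty$.
For $p<2$, the first is handled with atoms, Caccioppoli inequalities on
Whitney regions, Gaussian bounds and Nash's H\"older estimate. The second
requires a Calder\'on--Zygmund decomposition in tent spaces and a right
inverse of the divergence. Hou \cite{Hou} has since extended the
deterministic theory to complex coefficients and weighted tent spaces, using
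$\rL^p$--$\rL^q$ off-diagonal estimates. More recently Auscher, Hou, Lorist
and Ros\'en \cite{AHLR} obtained bounds for the Lions operator from a general
form domination theorem and mixed-norm off-diagonal estimates. These theories
cover many situations that we do not consider.

For Problem \eqref{eq:SPDE}, it is enough to differentiate $\int u^2\rho$ in
time, for two kinds of weights $\rho$. When $p\ge2$, we take a supremum of
the exponential weights of Gaffney, Aronson and Davies \cite{Ga,Ar,Da}. When
$p<2$, we take
\[
\rho=h^{-\theta},\qquad\text{where}\quad \partial_th=\div(A\nabla h),\quad
h>0,\quad 0<\theta<1 .
\]
An integration by parts then yields, for real $u$,
\begin{equation}\label{eq:key}
\ddt\int u^2h^{-\theta}+\lambda(1-\theta)\int|\nabla u|^2h^{-\theta}
\le\frac1\lambda\int|F|^2h^{-\theta}.
\end{equation}
Started at time $0$, this inequality controls the contributions of $\psi$ and
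$F$. Started at time $s$ and integrated in $s$, it controls the quadratic
operator.

Behind \eqref{eq:key} is the convexity of $(u,h)\mapsto u^2h^{-\theta}$, so
the argument is of Bellman function type. The case $\theta=1$ is a familiar
building block for weighted square function estimates \cite{HTV}, and a
relative entropy in the sense of \cite{MMP}. Heat extensions of weights
appear in \cite{PeV} and, for square functions, in \cite{BO}. Our observation
is that the weight can be extended by the rough equation itself, and that the
room left by $\theta<1$ pays for the full gradient and for the source term.

\subsection{Solutions and well-posedness}
We keep the pathwise weak solutions of \cite{AP}, and prove that there is
exactly one with $\nabla U\in\rL^p(\Omega;\rT^p)$. It satisfies
\[
\IE\|\nabla U\|_{\rT^p}^p\lesssim
\IE\|\psi\|_p^p+\IE\|F\|_{\rT^p}^p+\IE\|g\|_{\rT^p}^p .
\]
We also recover the estimate for $U$ itself, the enlarged class of random
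test functions, and the time regularity. In \cite{AP}, uniqueness is imported
from the representation theorems of \cite{AMP,Za}, of which \cite{Hou} gives
another proof. Since only the solution with zero data has to be identified,
we can replace them by a mollification and Gronwall's lemma.

\subsection{Summary}
The proof consists of
\begin{itemize}
\item a two-weight energy inequality (Proposition \ref{prop:two}), which
gives all the deterministic estimates (Theorems \ref{thm:lions} and
\ref{thm:quad});
\item the Burkholder--Davis--Gundy inequality, applied on each cone (Lemma
\ref{lem:stoch});
\item a pathwise treatment of the equation (Lemma \ref{lem:test} and Theorem
\ref{thm:spde}).
\end{itemize}
Apart from textbook material, it relies on Lions' $\rL^2$ theory and
Aronson's upper bound, both stated in Section \ref{sec:review}. It uses no
H\"older regularity for rough equations, no atomic or Calder\'on--Zygmund
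decomposition, no interpolation of tent spaces, no Littlewood--Paley theory
and no UMD-valued stochastic integration. Appendix \ref{app}, which the main
theorem does not need, treats the remaining exponents for the Lions operator.

\medskip
\emph{Notation:} Integrals without a domain, and the norms $\|\cdot\|_p$, are
taken over $\R^n$. We write $\langle f,\phi\rangle=\int f\cdot\phi$.
Functions may take values in a Hilbert space, whose norm is written
$|\cdot|$. Unless stated otherwise, $1<p<\infty$ and implicit constants
depend only on $n,p,\lambda,\Lambda$. To estimate a function together with
its gradient, we put
\[
D_Tu=\big(T^{-1/2}\one_{[0,T]}(t)\,u,\ \nabla u\big),\qquad 0<T<\infty .
\]

\section{Review on energy solutions and on weights}\label{sec:review}

Let $\cE$ be the set of real measurable matrices $A(t,x)$ that satisfy
\eqref{eq:ell}, with the topology of $\rL^1_\loc$. Let $A\in\cE$, $s\ge0$,
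$\psi\in\rL^2$ and $F\in\rL^2((s,\infty)\times\R^n)$. By Lions' theorem
\cite{Li}, there is a unique $u\in\rC([s,\infty);\rL^2)$ with
$\nabla u\in\rL^2((s,\infty)\times\R^n)$ and
\begin{equation}\label{eq:CP}
\partial_tu=\div(A\nabla u+F)\quad\text{for }t>s,\qquad u(s)=\psi .
\end{equation}
We call it the \emph{energy solution}. It satisfies
\begin{equation}\label{eq:energy}
\sup_{t\ge s}\|u(t)\|_2^2+\int_s^\infty\|\nabla u\|_2^2\dd t
\lesssim\|\psi\|_2^2+\int_s^\infty\|F\|_2^2\dd t .
\end{equation}
In these norms, \emph{$u$ depends continuously on $(A,\psi,F)$}. Indeed, if
$u_j$ corresponds to $(A_j,\psi_j,F_j)\to(A,\psi,F)$, then $u_j-u$ is the
energy solution for $A_j$ with data $\psi_j-\psi$ and
$F_j-F+(A_j-A)\nabla u$, and these tend to $0$ in $\rL^2$.

We call $(A,\psi,F)$ \emph{regular} if $A$ has bounded derivatives of all
orders and $\psi,F$ are smooth with compact support. Regular triples are
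dense, by mollification. For them, the classical theory \cite{LSU} gives
$u\in\rC^1([s,\infty);\rW^{2,2})$. It also shows that bounded solutions of
$\partial_th=\div(A\nabla h)$ in $\reu$ have bounded derivatives of all
orders on $[\delta,\infty)\times\R^n$, for each $\delta>0$. These two facts
only serve to justify integrations by parts.

\begin{thm}[Aronson \cite{Ar}]\label{thm:aronson}
For $A\in\cE$, the fundamental solution $\Gamma$ of
$\partial_t-\div A\nabla$ satisfies, for $t>s\ge0$,
\[
0\le\Gamma(t,y;s,z)\le\frac{C}{(t-s)^{n/2}}\,e^{-c|y-z|^2/(t-s)},\qquad
\int\Gamma(t,y;s,z)\dd z=1,
\]
where $C,c>0$ depend only on $n,\lambda,\Lambda$. The function
$\int\Gamma(t,y;s,z)\psi(z)\dd z$ is a weak solution of the homogeneous
equation for $t>s$ if $\psi\in\rL^\infty$, and is the energy solution if
$\psi\in\rL^2$.
\end{thm}

The spaces $\rT^p$ and $\rV^p$ are Banach spaces, and
$\rT^2=\rV^2=\rL^2(\reu)$. On functions supported in a fixed compact subset
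of $\reu$, the $\rT^p$ and $\rL^2$ norms are equivalent. In particular
$\rT^p\subset\rL^2_\loc(\reu)$, and $\rC_c^\infty(\reu)$ is dense in $\rT^p$,
as it is in $\rV^p$.

Let $M$ be the uncentred Hardy--Littlewood maximal operator over balls, which
is bounded on $\rL^r$ for $1<r\le\infty$, and let $M^2=M\circ M$. We denote
by $\cW_p$ the set of pairs
\begin{equation}\label{eq:pairs}
(v,w)=\begin{cases}
(k,\ Mk)&\text{if }p\ge2,\\[2pt]
\big((M^2k)^{-\theta},\ k^{-\theta}\big),\quad\theta=1/p,&\text{if }p<2,
\end{cases}
\end{equation}
where $k$ is a measurable function on $\R^n$ bounded above and below by
positive constants. The following elementary form of extrapolation is all we
need.

\begin{lem}\label{lem:extra}
Let $f,\phi\ge0$ be measurable on $\R^n$, with $\phi\in\rL^2$. If
$\int f^2v\le\int\phi^2w$ for all $(v,w)\in\cW_p$, then
$\|f\|_p\lesssim\|\phi\|_p$.
\end{lem}

\begin{proof}
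We may assume $0<\|\phi\|_p<\infty$. Given $\gamma\ge0$, we use the
hypothesis with $k=\min(\gamma,N)+\eps$, and let $N\to\infty$, then
$\eps\to0$.

For $p\ge2$ this gives
$\int f^2\gamma\le\int\phi^2M\gamma\lesssim\|\phi\|_p^2\|\gamma\|_{(p/2)'}$,
and duality concludes.

For $p<2$, let $r=1/(2-p)>1$ and $\gamma=\phi^{p/r}$. As
$\phi^2k^{-\theta}\le\phi^p+N^{-\theta}\phi^2$ and $M^2k\le M^2\gamma+\eps$,
we obtain $\int f^2(M^2\gamma)^{-\theta}\le\int\phi^p$. By H\"older's
inequality,
\[
\int f^p\le\Big(\int f^2(M^2\gamma)^{-\theta}\Big)^{p/2}
\Big(\int(M^2\gamma)^r\Big)^{1-p/2}\lesssim\int\phi^p.\qedhere
\]
\end{proof}

We record some known embeddings (see \cite{AHM} for the first two).

\begin{lem}\label{lem:embed}
One has $\rV^p\hookrightarrow\rT^p$ if $p\ge2$, and
$\rT^p\hookrightarrow\rV^p$ if $p\le2$. For each $T>0$, restriction maps
$\rT^p$ boundedly into $\rL^2(0,T;\rX)$, where
\[
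\rX=\rL^q(\R^n,e^{-|y|}\dd y),\qquad q=\min(p,2).
\]
\end{lem}

\begin{proof}
We have $k_t\le Mk\le M^2k$ and, by Jensen's inequality,
$(k_t)^{-\theta}\le(k^{-\theta})_t$. Hence pairs in $\cW_p$ satisfy
$v_t\le w$ if $p\ge2$, and $v\le w_t$ if $p<2$. The first two embeddings
follow from \eqref{eq:fubini} and Lemma \ref{lem:extra} for functions in
$\rT^2$, and in general by monotone convergence. For $p\le2$, Minkowski's
inequality gives $\rV^p\hookrightarrow\rL^2(\R_+;\rL^p)$. For $p>2$, apply
\eqref{eq:fubini} and H\"older's inequality with $k(x)=e^{-|x|}$, noting that
$k\le e^{\sqrt T}k_t$ for $t\le T$.
\end{proof}

\section{Weighted energy estimates and the Lions operator}\label{sec:lions}

\begin{thm}\label{thm:lions}
Let $A\in\cE$, $\psi\in\rL^2$ and $F\in\rT^2$, and let $u$ be the energy
solution of \eqref{eq:CP} with $s=0$. Then, uniformly in $T>0$,
\[
\|D_Tu\|_{\rT^p}\lesssim\|\psi\|_p+\|F\|_{\rT^p}.
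\]
\end{thm}

We deduce this from the next inequality, in which the initial time is
arbitrary.

\begin{prop}\label{prop:two}
Let $A\in\cE$, $(v,w)\in\cW_p$, $s\ge0$ and $T>0$. Every energy solution of
\eqref{eq:CP} satisfies
\begin{equation}\label{eq:two}
\int_s^\infty\!\!\int|D_Tu|^2\,v_t\dd y\dd t\lesssim
\int|\psi|^2\,w_s\dd y+\int_s^\infty\!\!\int|F|^2\,w_t\dd y\dd t .
\end{equation}
\end{prop}

The equation enters through the following computation. Set
$\kappa=1+2\Lambda^2/\lambda$.

\begin{lem}\label{lem:energy}
Let $u$ solve \eqref{eq:CP} for a regular triple. Let $\rho>0$ be bounded and
Lipschitz on $[s,\infty)\times\R^n$, and assume one of the following.
\begin{enumerate}
\item[(i)] $\partial_t\rho+\kappa|\nabla\rho|^2/\rho\le0$ almost everywhere.
\item[(ii)] $\rho=h^{-\theta}$, where $0<\theta<1$,
$\partial_th=\div(A\nabla h)$, and $h$ is bounded together with all its
derivatives.
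\end{enumerate}
Then, for all $\tau>s$, with a constant depending only on
$\lambda,\Lambda,\theta$,
\begin{equation}\label{eq:rho}
\int|u(\tau)|^2\rho(\tau)+\int_s^\tau\!\!\int|\nabla u|^2\rho
\lesssim\int|\psi|^2\rho(s)+\int_s^\tau\!\!\int|F|^2\rho .
\end{equation}
\end{lem}

\begin{proof}
Since $A$ is real, we may assume that $u$ and $F$ are real. With
$Y=u\nabla\rho/\rho$, we have $\nabla(u\rho)=(\nabla u+Y)\rho$, so
\begin{equation}\label{eq:id}
\ddt\int u^2\rho=\int u^2\partial_t\rho
-2\int(A\nabla u+F)\cdot(\nabla u+Y)\,\rho .
\end{equation}

In case (i), $u^2\partial_t\rho\le-\kappa|Y|^2\rho$. By Young's inequality,
\[
2\Lambda|\nabla u||Y|+2|F||\nabla u|+2|F||Y|
\le\lambda|\nabla u|^2+\kappa|Y|^2+(1+\tfrac2\lambda)|F|^2 .
\]
So \eqref{eq:id} is at most
$-\lambda\int|\nabla u|^2\rho+(1+\frac2\lambda)\int|F|^2\rho$, and we
integrate in time.

In case (ii), the chain rule gives
$\partial_t\rho=\div(A\nabla\rho)
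-(1+\frac1\theta)\rho^{-1}A\nabla\rho\cdot\nabla\rho$. Therefore
\[
\int u^2\partial_t\rho
=-\int\big(2AY\cdot\nabla u+(1+\tfrac1\theta)AY\cdot Y\big)\rho .
\]
Insert this in \eqref{eq:id} and write $P=\nabla u+Y$. Without any symmetry
of $A$, we get
\begin{align*}
\ddt\int u^2\rho
&=-\int\big(2AP\cdot P+(\tfrac1\theta-1)AY\cdot Y+2F\cdot P\big)\rho\\
&\le-\lambda\int\big(|P|^2+(\tfrac1\theta-1)|Y|^2\big)\rho
+\frac1\lambda\int|F|^2\rho .
\end{align*}
Finally,
$|P|^2+(\frac1\theta-1)|Y|^2
=(1-\theta)|\nabla u|^2+\frac1\theta|\theta\nabla u+Y|^2$.
This proves \eqref{eq:key}, and we integrate in time again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
The case $s=0$ follows from the case $s>0$, because $u(s)\to u(0)$ in $\rL^2$
and $w_s\to w$ boundedly and almost everywhere as $s\to0$. So let $s>0$. As
$v$ and $w$ are bounded, both sides of \eqref{eq:two} are continuous in
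$(A,\psi,F)$, and we may assume that this triple is regular. It is now enough
to find a function $\rho$ for which \eqref{eq:rho} holds and
\begin{equation}\label{eq:sandwich}
v_t(y)\lesssim\rho(t,y)\lesssim w_t(y).
\end{equation}
Indeed, the gradient part of \eqref{eq:two} is then obtained by letting
$\tau\to\infty$ in \eqref{eq:rho}, and the other part by integrating over
$s<\tau\le T$ and dividing by $T$. Let $k$ be as in \eqref{eq:pairs}.

\medskip
\noindent\emph{Case $p\ge2$.} Define
\[
\rho(t,y)=\sup_{z\in\R^n,\ r>0}\ e^{-|y-z|/r-\kappa t/r^2}\fint_{B(z,r)}k .
\]
Each function in the supremum satisfies (i). So does the maximum of finitely
many of them, since its derivatives agree almost everywhere with those of a
function attaining the maximum. By continuity we may restrict $z$ and $r$ to
rational values, so \eqref{eq:rho} holds for $\rho$ by monotone convergence.

The choice $z=y$, $r=\sqrt t$ gives $\rho(t,y)\ge e^{-\kappa}k_t(y)$. Next,
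let $x\in B(y,\sqrt t)$. The ball $B(z,r+|y-z|+\sqrt t)$ contains $x$, so
\[
\fint_{B(z,r)}k\le\Big(1+\frac{|y-z|}r+\frac{\sqrt t}r\Big)^nMk(x).
\]
The exponential absorbs the polynomial factor, whence
$\rho(t,y)\lesssim Mk(x)$. Averaging in $x$ completes \eqref{eq:sandwich}.

\medskip
\noindent\emph{Case $p<2$.} Define
\[
\rho=h^{-\theta},\qquad h(t,y)=\int\Gamma(t,y;0,z)\,Mk(z)\dd z .
\]
By Theorem \ref{thm:aronson}, $h$ is a solution bounded above and below by
positive constants. As $s>0$, (ii) holds, and so does \eqref{eq:rho}.

For $x\in B(y,\sqrt t)$, the Gaussian bound gives
\[
h(t,y)\lesssim\sum_{j\ge0}2^{jn}e^{-c4^{j-1}}\fint_{B(y,2^j\sqrt t)}Mk
\lesssim M^2k(x).
\]
Thus $v(x)\lesssim\rho(t,y)$, and we average in $x$. By the same bound, there
is $K=K(n,\lambda,\Lambda)\ge1$ such that the probability density
$\Gamma(t,y;0,\cdot)$ has mass at least $1/2$ in $B(y,K\sqrt t)$. On that
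ball, $Mk\ge K^{-n}k_t(y)$. Hence $h(t,y)\gtrsim k_t(y)$, and Jensen's
inequality gives
\[
\rho(t,y)\lesssim k_t(y)^{-\theta}\le(k^{-\theta})_t(y)=w_t(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lions}]
By \eqref{eq:fubini}, the case $s=0$ of \eqref{eq:two} reads
\[
\int(\cA D_Tu)^2\,v\lesssim\int\big(|\psi|^2+(\cA F)^2\big)\,w
\qquad\forall(v,w)\in\cW_p .
\]
Apply Lemma \ref{lem:extra}.
\end{proof}

\section{Quadratic maximal regularity}\label{sec:quad}

Let $g\in\rT^2$ be $\rH$-valued. Put $u^s(t)=e^{(t-s)\Delta}g(s)$ for $t>s$,
and
\begin{align*}
\cQ_Tg(t,y)&=\Big(\int_0^t|D_Tu^s(t,y)|^2\dd s\Big)^{1/2},\\
S_Tg(t,y)&=\one_{[0,T]}(t)\Big(\int_0^t|g(s,y)|^2\dd s\Big)^{1/2}.
\end{align*}

\begin{thm}\label{thm:quad}
Uniformly in $T>0$, one has $\|\cQ_Tg\|_{\rT^p}\lesssim\|g\|_{\rT^p}$. If
$p\ge2$, then also $\|S_Tg\|_{\rT^p}\lesssim T^{1/2}\|g\|_{\rT^p}$.
\end{thm}

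\begin{proof}
Let $(v,w)\in\cW_p$. Apply \eqref{eq:two} for the heat equation to each
coordinate of $u^s$ in an orthonormal basis of $\rH$. Summing, and
integrating in $s$, we get
\[
\int(\cA\cQ_Tg)^2v
=\int_0^\infty\!\!\int_s^\infty\!\!\int|D_Tu^s|^2v_t\dd y\dd t\dd s
\lesssim\int_0^\infty\!\!\int|g(s)|^2w_s\dd y\dd s=\int(\cA g)^2w .
\]
If $p\ge2$ and $s<t$, then $k_t(y)\le Mk(x)$ for $x\in B(y,\sqrt s)$, so
$v_t\le w_s$. Hence $\int(\cA S_Tg)^2v\le T\int(\cA g)^2w$. Lemma
\ref{lem:extra} gives both claims.
\end{proof}

\begin{rem}
The same proof applies when $e^{(t-s)\Delta}$ is replaced by the propagator
of any $A\in\cE$.
\end{rem}

\section{Well-posedness and regularity for the stochastic problem}
\label{sec:stoch}

The definitions in this section are those of \cite[Section 5]{AP}. A
\emph{simple adapted process} is a finite sum of terms
$\one_{(t_1,t_2]}(t)\one_E(\omega)\phi(x)e$, with $E\in\mathcal F_{t_1}$,
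$\phi\in\rC_c^\infty(\R^n)$ and $e\in\rH$. Limits of such processes in
$\rL^p(\Omega;\rT^p)$ are called \emph{adapted}. From now on the data, with
values in $\IC$, $\IC^n$ and $\rH$ respectively, satisfy
\begin{equation}\label{eq:data}
\psi\in\rL^p(\Omega;\rL^p),\qquad F,g\in\rL^p(\Omega;\rT^p),\qquad
g\text{ adapted}.
\end{equation}
We write $I(t)=\int_0^tg\dd W_\rH$. For simple $g$ this is a finite sum. In
general it is the limit of such sums in every
$\rL^1(\Omega\times[0,T]\times B(0,R))$; see Lemma \ref{lem:stoch}.

\subsection{The notion of solution}

\begin{defn}\label{def:pw}
Let $U$ and $\nabla U$ be integrable on $\Omega\times[0,T]\times B(0,R)$ for
all $T,R>0$. Put $Z=U-I$, $G=a\nabla U+F$, and
\begin{equation}\label{eq:V}
\begin{aligned}
V_\varphi(t)&=\langle Z(t),\varphi(t)\rangle,\\
\mathbb V_\varphi(t)&=\langle\psi,\varphi(0)\rangle
+\int_0^t\big(\langle Z,\partial_s\varphi\rangle
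-\langle G,\nabla\varphi\rangle\big)\dd s .
\end{aligned}
\end{equation}
Then $U$ is a \emph{pathwise weak solution} of \eqref{eq:SPDE} if, for every
$\varphi\in\rC_c^\infty([0,\infty)\times\R^n)$,
\begin{equation}\tag{PW}\label{eq:PW}
V_\varphi=\mathbb V_\varphi\quad\text{in }\rL^1(\Omega\times[0,T])
\text{ for all }T>0 .
\end{equation}
\end{defn}

Such a solution satisfies, almost surely,
\begin{equation}\label{eq:int}
Z(t)=\psi+\div\int_0^tG\dd s\quad\text{in }\mathcal D'(\R^n),
\text{ for almost every }t>0 .
\end{equation}
To see this, take $\varphi(t,x)=\phi(x)$ for $t\le T$. Let $T$ run through
the integers, and $\phi$ through a countable $\rC^1$-dense subset of
$\rC_c^\infty(B(0,T))$.

The converse is a deterministic fact, and allows more test functions. In view
of Lemma \ref{lem:embed}, let $\rE^p$ be the smaller and $\rF^p$ the larger
of the spaces $\rT^p$ and $\rV^p$. Thus $(\rF^p,\rE^{p'})$ is
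$(\rT^p,\rT^{p'})$ if $p\ge2$, and $(\rV^p,\rV^{p'})$ if $p<2$. In both
cases, Fubini's theorem and the Cauchy--Schwarz and H\"older inequalities
give
\begin{equation}\label{eq:holder}
\int_0^\infty\!\!\int|f_1||f_2|\le\|f_1\|_{\rF^p}\|f_2\|_{\rE^{p'}} .
\end{equation}
Let $\Phi^{p'}$ be the space of functions $\varphi$ with
$\varphi,\partial_t\varphi,\nabla\varphi\in\rE^{p'}$, with the sum of the
three norms. It embeds in $\rL^{p'}(\R^n;\rW^{1,2}(\R_+))$, so the trace
$\varphi\mapsto\varphi(0)$ is bounded from $\Phi^{p'}$ to $\rL^{p'}$. It also
contains $\rC_c^\infty([0,\infty)\times\R^n)$.

\begin{lem}\label{lem:test}
Let $\psi,G,Z$ be non-random functions satisfying \eqref{eq:int}, with
$\psi\in\rL^p$, $G\in\rT^p$, and $\one_{[0,T]}Z\in\rF^p$ for all $T$. For
every $\varphi\in\Phi^{p'}$, the functions in \eqref{eq:V} agree almost
everywhere, and
\begin{equation}\label{eq:Vbound}
\|V_\varphi\|_{\rL^1(0,T)}+\|\mathbb V_\varphi\|_{\rW^{1,1}(0,T)}
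\le C_T\big(\|\psi\|_p+\|G\|_{\rT^p}+\|\one_{[0,T]}Z\|_{\rF^p}\big)
\|\varphi\|_{\Phi^{p'}} .
\end{equation}
\end{lem}

\begin{proof}
The estimate follows from \eqref{eq:holder} and the trace bound. Translations
in $x$ are isometries of $\rE^{p'}$, and they are strongly continuous by
density of $\rC_c^\infty(\reu)$. So cutting off and mollifying in $x$
approximates $\varphi$ in $\Phi^{p'}$. By \eqref{eq:Vbound}, we may therefore
assume that $\varphi\in\rW^{1,1}(0,T;\rC^1(\R^n))$, with $x$-support in a
fixed ball. Then \eqref{eq:int} gives
\[
V_\varphi(t)=\langle\psi,\varphi(t)\rangle
-\Big\langle\int_0^tG\dd s,\nabla\varphi(t)\Big\rangle
\quad\text{for almost every }t .
\]
The right-hand side is absolutely continuous and equals
$\langle\psi,\varphi(0)\rangle$ at $t=0$. By the product rule and
\eqref{eq:int}, its derivative is
$\langle Z,\partial_t\varphi\rangle-\langle G,\nabla\varphi\rangle$. So it is
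$\mathbb V_\varphi$.
\end{proof}

\subsection{Stochastic integrals on cones}
We use the Burkholder--Davis--Gundy inequality in the following form
\cite{DZ,MR}. If $\Xi$ is a predictable process of Hilbert--Schmidt operators
from $\rH$ to a separable Hilbert space, then
\begin{equation}\label{eq:BDG}
\IE\sup_{t}\Big\|\int_0^t\Xi\dd W_\rH\Big\|^p
\le C_p\,\IE\Big(\int_0^\infty\|\Xi(s)\|_{\mathrm{HS}}^2\dd s\Big)^{p/2}.
\end{equation}
When the target is an $\rL^2$ space, these operators are the $\rH$-valued
$\rL^2$ functions. In \cite{ANP,AP}, stochastic integrals in tent spaces are
estimated through the UMD theory of \cite{NVW}. For $p$-th moments, the usual
combination of \eqref{eq:BDG} with Fubini's theorem is enough.

For a simple adapted process $g$, let
\[
J(t)=\int_0^te^{(t-s)\Delta}g(s)\dd W_\rH(s)
=I(t)+\int_0^te^{(t-s)\Delta}\Delta I(s)\dd s .
\]
The second expression comes from an integration by parts. It shows that
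\begin{equation}\label{eq:heat}
J(t)=I(t)+\div\int_0^t\nabla J\dd s .
\end{equation}

\begin{lem}\label{lem:stoch}
For simple adapted $g$ and $T>0$,
\[
\IE\|D_TJ\|_{\rT^p}^p\lesssim\IE\|g\|_{\rT^p}^p,\qquad
\IE\|\one_{[0,T]}I\|_{\rF^p}^p\lesssim T^{p/2}\,\IE\|g\|_{\rT^p}^p .
\]
By density, $I$ is defined, and obeys the second estimate, for all adapted
$g$.
\end{lem}

\begin{proof}
Set $\Xi(s)(t,y)=\one_{\{s<t\}}D_Tu^s(t,y)$, with $u^s$ as in Section
\ref{sec:quad}. By \eqref{eq:energy}, this is a square integrable predictable
process in $\rL^2(\reu;\rH^{1+n})$. By the stochastic Fubini theorem,
$D_TJ=\int_0^\infty\Xi\dd W_\rH$ in $\rL^2(\reu;\IC^{1+n})$. Fix $x\in\R^n$.
Multiplication by the bounded function
\[
m(t,y)=\one_{\{t>\eps\}}\one_{B(x,\sqrt t)}(y)\,|B(x,\sqrt t)|^{-1/2}
\]
commutes with the stochastic integral. Apply \eqref{eq:BDG} to $m\Xi$ and let
$\eps\to0$. This yields
\[
\IE\,\big(\cA D_TJ(x)\big)^p\lesssim\IE\,\big(\cA\cQ_Tg(x)\big)^p .
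\]
Integration in $x$ and Theorem \ref{thm:quad} give the first estimate.

For $p\ge2$, the second is proved in the same way, with
$\Xi(s)(t,y)=\one_{\{s<t\le T\}}g(s,y)$ and with $S_T$ in place of $\cQ_T$.
For $p<2$, the scalar case of \eqref{eq:BDG} gives
$\IE\sup_t|I(t,x)|^p\lesssim\IE(\cV g(x))^p$. We integrate in $x$ and use
$\rT^p\hookrightarrow\rV^p=\rF^p$.
\end{proof}

\subsection{The theorem of Auscher and Portal}

\begin{thm}\label{thm:spde}
Let $1<p<\infty$ and assume \eqref{eq:ell} and \eqref{eq:data}. Problem
\eqref{eq:SPDE} has exactly one pathwise weak solution $U$ with
$\nabla U\in\rL^p(\Omega;\rT^p)$. Uniformly in $T>0$,
\begin{equation}\label{eq:main}
\IE\|T^{-1/2}\one_{[0,T]}U\|_{\rT^p}^p+\IE\|\nabla U\|_{\rT^p}^p
\lesssim\IE\|\psi\|_p^p+\IE\|F\|_{\rT^p}^p+\IE\|g\|_{\rT^p}^p .
\end{equation}
Moreover, \eqref{eq:PW} holds for every
$\varphi\in\rL^{p'}(\Omega;\Phi^{p'})$. For such $\varphi$, almost surely,
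$\mathbb V_\varphi$ is the unique continuous representative of $V_\varphi$,
is absolutely continuous on every $[0,T]$, and tends to
$\langle\psi,\varphi(0)\rangle$ as $t\to0$.
\end{thm}

\begin{proof}
We work with \eqref{eq:int}, and return to \eqref{eq:PW} in the last step.

\medskip
\noindent\textbf{Step 1: Uniqueness.}
Let $u$ be the real or imaginary part of the difference of two solutions. For
almost every $\omega$, we have $A=a(\omega)\in\cE$, $u$ is locally
integrable, $\nabla u\in\rT^p$, and
\[
u(t)=\div\int_0^tA\nabla u\dd s\quad\text{for almost every }t .
\]
Fix such an $\omega$, and fix $T>0$, on which constants may depend in this
step. By Lemma \ref{lem:embed}, $\nabla u\in\rL^2(0,T;\rX)$.

We first show that $u$ vanishes at $t=0$ in $\rX$, in an averaged sense. Let
$\zeta\in\rC_c^\infty(B(0,1))$ have integral $1$, and let
$\zeta^t=t^{-n/2}\zeta(\cdot/\sqrt t)$. Then
\[
u(t)=\big(u(t)-\zeta^t*u(t)\big)+\nabla\zeta^t*\int_0^tA\nabla u\dd s .
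\]
Translations of length at most $\sqrt T$ are uniformly bounded on $\rX$. So,
for almost every $t<T$,
\begin{align*}
\|u(t)\|_\rX&\lesssim\sqrt t\,\|\nabla u(t)\|_\rX
+\frac1{\sqrt t}\int_0^t\|\nabla u\|_\rX\dd s\\
&\le\sqrt t\,\|\nabla u(t)\|_\rX+\|\nabla u\|_{\rL^2(0,t;\rX)} .
\end{align*}
It follows that $u\in\rL^2(0,T;\rX)$ and that
\begin{equation}\label{eq:trace}
\fint_0^\delta\|u\|_\rX^2\dd t\lesssim\int_0^\delta\|\nabla u\|_\rX^2\dd t
\longrightarrow0\qquad\text{as }\delta\to0 .
\end{equation}

We now run the classical $\rL^q$ energy estimate. Since
$\nabla u\in\rL^2_\loc(\reu)$, Poincar\'e's inequality gives
$u\in\rL^2_\loc(0,T;\rW^{1,2}_\loc)$. The function
$\beta(\sigma)=(\eps^2+\sigma^2)^{q/2}$ has a bounded, positive second
derivative, and $(\beta')^2\le\frac q{q-1}\beta\beta''$. Let $\chi$ be
Lipschitz with compact support in $\R^n$. Testing
$\partial_tu=\div(A\nabla u)$ against $\beta'(u)\chi^2$, which is justified
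by mollifying the equation, we obtain in $\mathcal D'(0,T)$
\begin{align*}
\ddt\int\beta(u)\chi^2
&=-\int\beta''(u)\chi^2A\nabla u\cdot\nabla u
  -2\int\beta'(u)\chi A\nabla u\cdot\nabla\chi\\
&\le C\int\beta(u)|\nabla\chi|^2,
\qquad C=\frac{q\Lambda^2}{(q-1)\lambda}.
\end{align*}
Take $\chi=(e^{-|y|/2}-1/N)_+$, and let $\eps\to0$, then $N\to\infty$. By
dominated convergence, $\ddt\|u\|_\rX^q\le C\|u\|_\rX^q$ in
$\mathcal D'(0,T)$. Thus $e^{-Ct}\|u(t)\|_\rX^q$ agrees almost everywhere
with a nonincreasing function. By \eqref{eq:trace}, it is zero.

\medskip
\noindent\textbf{Step 2: Construction and estimate.}
Suppose first that $\psi$ and $F$ are simple random variables whose values
are smooth with compact support, and that $g$ is a simple adapted process. By
Lemma \ref{lem:stoch}, $\nabla J\in\rT^2\cap\rT^p$ almost surely. Let
$u(\omega)$ be the energy solution of
\[
\partial_tu=\div\big(a\nabla u+F+(a-\mathrm{Id})\nabla J\big),\qquad
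u(0)=\psi,
\]
and set $U=J+u$. Adding \eqref{eq:heat} to the integrated equation for $u$
gives \eqref{eq:int}. By Theorem \ref{thm:lions}, almost surely,
\[
\|D_Tu\|_{\rT^p}\lesssim\|\psi\|_p+\|F\|_{\rT^p}+\|\nabla J\|_{\rT^p}.
\]
Energy solutions depend continuously on the coefficients and the data, so
$D_Tu$ is measurable in $\omega$ with values in $\rT^2$. Truncating to
compact subsets of $\reu$ shows that it is also measurable with values in
$\rT^p$. Taking $p$-th moments and using Lemma \ref{lem:stoch}, we get
\eqref{eq:main}.

These special data are dense among those satisfying \eqref{eq:data}, and $U$
depends linearly on them. For general data, we define $U$ as the limit in the
norms of \eqref{eq:main}, and this estimate persists. By Lemmas
\ref{lem:embed} and \ref{lem:stoch}, the approximations of $Z$ and $G$
converge in every $\rL^1(\Omega\times[0,T]\times B(0,R))$. Passing to a
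subsequence, we see that \eqref{eq:int} holds almost surely.

\medskip
\noindent\textbf{Step 3: Property \eqref{eq:PW} and time regularity.}
By \eqref{eq:main} and Lemma \ref{lem:stoch}, we have
$G\in\rL^p(\Omega;\rT^p)$ and $\one_{[0,T]}Z\in\rL^p(\Omega;\rF^p)$ for all
$T$. So Lemma \ref{lem:test} applies for almost every $\omega$. Given
$\varphi\in\rL^{p'}(\Omega;\Phi^{p'})$, we use it with $\varphi(\omega)$. It
shows that $V_\varphi$ agrees for almost every $t$ with $\mathbb V_\varphi$,
which is absolutely continuous on every $[0,T]$ and starts from
$\langle\psi,\varphi(0)\rangle$. Both functions are in
$\rL^1(\Omega\times[0,T])$, by \eqref{eq:Vbound} and H\"older's inequality in
$\omega$. This is \eqref{eq:PW}. In particular, $U$ is a pathwise weak
solution.
\end{proof}

\appendix

\section{The remaining exponents for the Lions operator}\label{app}

Theorems 3.1 and 3.2 of \cite{AP} contain some cases that play no role in
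Theorem \ref{thm:spde}. They also follow from Lemma \ref{lem:energy}(i). For
$p\le1$ we use atoms and Nash's estimate, as \cite{AP} does. Recall that
$\|f\|_{\rT^\infty}^2=\sup_{z,r}\int_0^{r^2}\fint_{B(z,r)}|f|^2$.

\begin{prop}
For $F\in\rT^2$, let $u$ be the energy solution with $u(0)=0$. The map
$F\mapsto D_Tu$ extends to a bounded operator on $\rT^p$, uniformly in $T$,
in each of the following cases.
\begin{enumerate}
\item[(a)] $2\le p\le\infty$, and $A$ is complex, with $|A|\le\Lambda$ and
$\Re\int A(t)\nabla f\cdot\overline{\nabla f}\ge\lambda\|\nabla f\|_2^2$ for
all $f\in\rW^{1,2}$ and almost every $t$.
\item[(b)] $1-\eps<p\le1$ and $A\in\cE$, where
$\eps=\eps(n,\lambda,\Lambda)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Lions' theorem, continuous dependence and the density of regular triples
hold for this class of matrices. The identity \eqref{eq:id} holds with
$|u|^2$ in place of $u^2$, a conjugate on $\nabla u+Y$, and a real part. The
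hypothesis, applied to $f=u\sqrt\rho$, whose gradient is
$(\nabla u+Y/2)\sqrt\rho$, gives
\[
\Re\int A\nabla u\cdot\overline{\nabla u}\,\rho
\ge\frac\lambda2\int|\nabla u|^2\rho-C\int|Y|^2\rho .
\]
So Lemma \ref{lem:energy}(i) remains true with a larger $\kappa$. The proof
of Theorem \ref{thm:lions} for $2\le p<\infty$ used nothing else.

Now let $\mu(y)=e^{\pm|y-z|/r}$. The weight $\min(\mu,N)e^{-\kappa t/r^2}$
satisfies (i). By continuous dependence, and then letting $N\to\infty$, every
energy solution satisfies
\begin{equation}\label{eq:exp}
\int|u(\tau)|^2\mu+\int_s^\tau\!\!\int|D_Tu|^2\mu
\lesssim\int|u(s)|^2\mu+\int_s^\tau\!\!\int|F|^2\mu
\end{equation}
for $0\le s<\tau\le16r^2$. With the minus sign, and a covering of $\R^n$ by
balls of radius $r$, we get
\[
\int_0^{r^2}\!\!\int_{B(z,r)}|D_Tu|^2
\lesssim\int_0^{r^2}\!\!\int|F|^2e^{-|y-z|/r}
\lesssim r^n\|F\|_{\rT^\infty}^2 .
\]
For arbitrary $F\in\rT^\infty$, let $u_j$ correspond to
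$\one_{(0,j^2)\times B(0,j)}F$. The first inequality shows that $D_Tu_j$
converges in $\rL^2$ on bounded sets. The limit defines the extension to
$\rT^\infty$.

\medskip
(b) An atom is a function supported in some $(0,r^2)\times B(z,r)$, with
$\rL^2$ norm at most $r^{n/2-n/p}$. By \cite{CMS}, each $F\in\rT^p$ is a sum
$\sum c_jF_j$ of multiples of atoms with disjoint supports, and
$\sum|c_j|^p\lesssim\|F\|_{\rT^p}^p$. If $F\in\rT^2$, the sum also converges
in $\rT^2$. It is thus enough to bound $\|D_Tu\|_{\rT^p}$ when $F$ is an
atom. As $T$ is arbitrary, we may rescale and take $z=0$, $r=1$.

Let $f=u(1)$. By \eqref{eq:exp} with $\mu=e^{|y|}$,
\begin{equation}\label{eq:first}
\int|f|^2e^{|y|}+\int_0^{16}\!\!\int|D_Tu|^2e^{|y|}\lesssim1 .
\end{equation}
Hence $\int|f|e^{|y|/4}\lesssim1$. Also $\int f=0$, since $f$ is the
divergence of the integrable field $\int_0^1(A\nabla u+F)\dd t$. For $t>1$ we
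have $u(t,y)=\int\Gamma(t,y;1,z)f(z)\dd z$. Nash's estimate \cite{Na,Ar}
provides $\eta=\eta(n,\lambda,\Lambda)>0$ with
\[
|\Gamma(t,y;s,z)-\Gamma(t,y;s,0)|\lesssim(t-s)^{-(n+\eta)/2}|z|^\eta .
\]
For $r\ge4$ it follows that $\|u(r^2)\|_\infty\lesssim r^{-n-\eta}$, while
the Gaussian bound gives $\int|u(r^2)|e^{|y|/r}\lesssim1$. Put
$\Sigma_r=(r^2,16r^2)\times\R^n$ for $r\ge4$, and
$\Sigma_1=(0,16)\times\R^n$. By \eqref{eq:exp} and \eqref{eq:first},
\[
\int_{\Sigma_r}|D_Tu|^2e^{|y|/r}\lesssim r^{-n-\eta},\qquad r=1,4,16,\dots
\]
H\"older's inequality and \eqref{eq:fubini} with $k=e^{|x|/r}$ now yield
\[
\|\one_{\Sigma_r}D_Tu\|_{\rT^p}^p
\lesssim r^{n(1-p/2)}\Big(\int_{\Sigma_r}|D_Tu|^2e^{|y|/r}\Big)^{p/2}
\lesssim r^{n-p(n+\eta/2)} .
\]
These bounds are summable over $r=4^j$ when $p>2n/(2n+\eta)$, and
$\|\cdot\|_{\rT^p}^p$ is subadditive.
\end{proof}

\end{document}
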